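\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Endproof}{\hfill$\square$\medskip}

\begin{document}

\begin{frontmatter}

\title{Heegner points over function fields and characters of large order}
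\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a global function field of odd
characteristic, and consider its Heegner points in the ring class tower of a
prime $\fp$. For almost all $\fp$, we show that they are non-trivial at
\emph{every} anticyclotomic character of the tower whose tame order is at least
$\exp((\log\deg\fp)^{1+\varepsilon})$. All these twists of $E$ have analytic
and algebraic rank one. It follows that the rank of $E$ over the anticyclotomic
field of conductor $\fp$ equals the degree of that field, up to an error
$|\fp|^{o(1)}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

B.~Mazur \cite{Mazur} conjectured that Heegner points remain non-trivial as one
climbs an anticyclotomic tower. This was proved over $\mathbb{Q}$ by C.~Cornut
\cite{Cornut} and V.~Vatsal \cite{Vatsal}, and over function fields of odd
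characteristic by F.~Breuer \cite{Breuer04,Breuer07}. Versions in which the
field or the prime varies are due to A.~Burungale and Y.~Tian \cite{BT} and to
X.~Zhang \cite{Zhang}. Over a function field the Galois group of the tower
contains $\ZZ_p^\infty$. Breuer's theorem gives infinite rank there, but does
not say which characters contribute.

One expects unforced vanishing to be essentially confined to characters of
small order. For Dirichlet twists this expectation is made precise by C.~David,
J.~Fearnley and H.~Kisilevsky \cite{DFK} and by Mazur and K.~Rubin \cite{MR};
see \cite{CDLL} for function fields. Analytic methods reach characters whose
order is a large power of the conductor. For instance, G.~Chinta \cite{Chinta}
treats Dirichlet characters modulo a prime $\ell$ of order at least
$\ell^{7/8+\varepsilon}$. In this paper we reach orders far below any power of
the conductor, for Heegner points over function fields and almost all primes.
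The result holds throughout the $\ZZ_p^\infty$-tower at once.

Let $k$ be a global function field with constant field $\FF_q$ of odd
characteristic $p$. Fix a place $\infty$, and let $A$ be the ring of functions
with no other pole. Let $E/k$ be an elliptic curve of conductor $\fn\infty$,
with split multiplicative reduction at $\infty$. After an isogeny, we fix a
parametrization $\pi:Y_0(\fn)\to E$ by the Drinfeld modular curve as in
\S\ref{SectModular}. Let $K/k$ be a quadratic extension in which $\infty$ does
not split, every prime dividing $\fn$ splits, and some prime of $A$ ramifies.
For $k=\FF_q(T)$ the last condition excludes only the constant extension. Write
$\OO$ for the integral closure of $A$ in $K$, and choose $\cN\subset\OO$ with
$\OO/\cN\cong A/\fn$.

Let $\fp\nmid\fn$ be a prime of $A$ unramified in $K$, of norm $|\fp|=q^d$. Put
\[
N=N_\fp=q^d-1\ \text{ if $\fp$ splits},\qquad
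N=N_\fp=q^d+1\ \text{ if $\fp$ is inert}.
\]
The order $\OO_n=A+\fp^n\OO$ has ring class field $K[\fp^n]$, with group
$G_n=\Gal(K[\fp^n]/K)\cong\Pic(\OO_n)$. The pair of lattices
$\OO_n\subset(\cN\cap\OO_n)^{-1}$ defines a point $x_n$ of $Y_0(\fn)$, and we
set $y_n=\pi(x_n)\in E(K[\fp^n])$. For a character $\chi$ of $G_n$ let
\[
y_\chi=\sum_{\sigma\in G_n}\chi(\sigma)^{-1}\sigma y_n
\ \in\ E(K[\fp^n])\otimes\mathbb{C}.
\]
We call $\chi$ \emph{anticyclotomic} if it is trivial on the image of $\Pic(A)$.
Its \emph{tame order} $m(\chi)$ is the prime-to-$p$ part of its order on the
inertia group at $\fp$. This is a divisor of $N$.

\begin{theorem}\label{Main}
Let $\varepsilon,B>0$. For all primes $\fp$ of degree $d$ outside a set of
proportion $O(d^{-B})$, we have $y_\chi\ne0$ for every $n\ge1$ and every
anticyclotomic character $\chi$ of $G_n$ with
\[
m(\chi)\ \ge\ \exp\big((\log d)^{1+\varepsilon}\big).
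\]
\end{theorem}

With a stronger condition on the order, only finitely many primes need be
excluded.

\begin{theorem}\label{Every}
Let $0<\varepsilon<1$. For all but finitely many $\fp$, we have $y_\chi\neq0$ for
every $n\ge1$ and every anticyclotomic character $\chi$ of $G_n$ with
$m(\chi)\ge N/d^{1-\varepsilon}$. The proportion of anticyclotomic characters
satisfying this condition tends to $1$ as $d\to\infty$, uniformly in $n$.
\end{theorem}

Let $K_\fp\subset K[\fp]$ be the fixed field of $\Pic(A)$. Its degree over $K$
is a fixed multiple of $N$.

\begin{corollary}\label{BSD}
For each $\chi$ covered by Theorem \ref{Main} or Theorem \ref{Every}, with $d$
large,
\[
\dim\,(E(K[\fp^n])\otimes\mathbb{C})^\chi
=\mathrm{ord}_{s=1}L(E/K,\chi,s)=1,
\]
and the abelian variety $E\otimes\ZZ[\chi]$ over $K$ satisfies the full Birch and
Swinnerton-Dyer conjecture. For all primes $\fp$ of degree $d$ outside a set of
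proportion $O(d^{-B})$,
\[
\mathrm{rank}\,E(K_\fp)=[K_\fp:K]+O\big(\exp((\log d)^{1+\varepsilon})\big).
\]
\end{corollary}

{\bf Remark.} We prove nothing about characters of small tame order. In
particular, the characters of $p$-power order studied in \cite{Breuer04} are not
covered. Nor can we remove the exceptional primes from Theorem \ref{Main}.

The proof rests on a criterion of Kummer type. A character of tame order $m$ is
conjugate to one which reduces modulo $\fp$ to an algebraic Hecke character
$\xi$ of weight about $N/m$. To $\xi$ we attach an algebraic function $L(\xi)$,
formed from Taylor coefficients of $\pi^*\omega$ at CM points, where $\omega$ is
an invariant differential on $E$. If $y_\chi=0$, then $\fp$ divides $L(\xi)$.
Now $N$ depends only on the degree and splitting type of $\fp$, so \emph{the
same few functions $L(\xi)$ serve for all primes of degree $d$}. This feature is
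absent over number fields. We show that $\xi$ can be chosen with $L(\xi)\ne0$,
and bound the height of $L(\xi)$. It then has few prime divisors of degree $d$.

Several ingredients have classical models. The criterion follows the logarithmic
derivatives of Kummer and Coates--Wiles \cite{CW}. Their counterparts for
Heegner points appear in the work of Bertolini, Darmon and Prasanna \cite{BDP}
and of Burungale \cite{Burungale}. The local geometry is that of Gross's
quasi-canonical liftings \cite{Gross}. The non-vanishing of $L(\xi)$ follows the
strategy of Sinnott \cite{Sinnott} and Hida \cite{Hida}, with Hecke symmetry
used as in the work of Chai and Edixhoven. Ramified primes are treated
separately, as in \cite{Cornut,Breuer04}. An Ax--Lindemann theorem related to
Step 1 of Proposition \ref{independence} is proved in \cite{BNS}; we give a
direct proof of what we need.

The paper is organized as follows. Hecke characters are introduced in
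\S\ref{SectTower}, and the expansion of $\pi$ at CM points in
\S\ref{SectModular}. In \S\ref{SectIndep} we prove two independence statements
for modular differentials. The height and non-vanishing of $L(\xi)$ are the
subject of \S\ref{SectTaylor}, and the criterion is proved in
\S\ref{SectReduction}. After two lemmas on the divisors of $q^d\pm1$ in
\S\ref{SectDivisors}, we prove the theorems in \S\ref{SectProof}. Implied
constants may depend on $E$, $K$ and the parameters
$\varepsilon,B,\delta,\eta$.

\section{The class field tower}\label{SectTower}

Let $\Cinf$ be the completed algebraic closure of $k_\infty$, and let
$\FF\subset\bar k\subset\Cinf$ be the algebraic closures of $\FF_q$ and $k$. Let
$H$ be the Hilbert class field of $\OO$. For $\beta\in K^*$ put
$\lambda_\beta=\beta/\bar\beta$. These elements form the group $K^1$ of elements
of norm one. Since $K/k$ is ramified, $\OO^*=\FF_q^*$.

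Suppose that $\beta\OO$ is extended from $A$. Then $\lambda_\beta$ is a unit of
norm one, so it equals $\pm1$. The value $-1$ would force $\beta$ to have odd
valuation at a ramified prime, which is impossible. Hence $\beta\in k$. It
follows that $\Pic(A)$ injects into $\Pic(\OO)$, and meets the inertia group
\[
I_n=\Gal(K[\fp^n]/H)\cong(\OO/\fp^n\OO)^*/(A/\fp^n)^*
\]
trivially. The group $I_1$ is cyclic of order $N$, and the kernel of $G_n\to G_1$
is a $p$-group. For an ideal $\fa\subset\OO$ prime to $\fp$, we write
$\sigma_\fa\in G_n$ for its Artin symbol. We fix integral ideals
$\fa_1=\OO,\fa_2,\dots,\fa_h$, prime to $\fn$, which represent
$\Pic(\OO)/\Pic(A)$.

A \emph{Hecke character of weight $j$} is a homomorphism $\xi$ from the
fractional ideals of $\OO$ to $\bar k^*$ which is trivial on the ideals of $A$
and satisfies $\xi(\beta\OO)=\lambda_\beta^j$. By the preceding paragraph and the
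divisibility of $\bar k^*$, there is one of weight $1$. We fix such a character
$\xi_1$. The characters of weight $0$ form a finite group $\Psi$ of order prime
to $p$, with values in $\FF^*$. Those of weight $j$ are the $\psi\xi_1^j$ with
$\psi\in\Psi$. All their values have absolute value $1$ in $\Cinf$.

Let $\fP$ be a place of $\bar k$ above $\fp$, and identify its residue field
with $\FF$. Reducing $\xi$ gives an anticyclotomic character
\[
\tilde\xi:G_1\longrightarrow\FF^*,\qquad
\sigma_\fa\longmapsto\xi(\fa)\bmod\fP.
\]
The character $\tilde\xi_1$ is faithful on $I_1$. Consequently, an
anticyclotomic character $G_1\to\FF^*$ which agrees with $\tilde\xi_1^{\,j}$ on
$I_1$ is the reduction of $\psi\xi_1^j$ for some $\psi\in\Psi$.

The group $E(k^{\rm sep})[p^\infty]$ is finite, by the proof of
\cite[Lemma 2.2]{Breuer04}. We fix a finite set $S$ of places of $k$. It
contains $\infty$, the primes ramified in $K$ or in the field of definition of
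this group, the primes below the $\fa_i$, and the primes of bad or supersingular
reduction. We will enlarge $S$ once, in \S\ref{SectTaylor}.

\section{Modular parametrizations}\label{SectModular}

We refer to \cite{Gekeler,GR} for the facts recalled here. The $\Cinf$-points of
$Y=Y_0(\fn)$ are the homothety classes of pairs of lattices
$\Lambda\subset\Lambda'$ with $\Lambda'/\Lambda\cong A/\fn$. The geometric
components of $Y$ are conjugate over $k$. Each is defined over $H$ and has a
cusp rational over its field of definition. We use a Galois-stable choice of
these cusps to map $Y$ to its Albanese variety, and we take $E$ to be a quotient
of the latter by an abelian subvariety. This defines $\pi$ over $k$. The
quotient map is smooth, so $\pi^*\omega$ is non-zero on every component.

Let $a_\fp$ be the trace of Frobenius of $E$ at $\fp$. Let $\fb$ be an ideal of
$A$, acting on $Y$ by scaling lattices. Then
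\begin{equation}\label{hecke}
\pi(T_\fp x)-a_\fp\pi(x)\quad\text{and}\quad\pi(\fb x)-\pi(x)
\end{equation}
are constant on each component, with values in $E(H)$.

It is convenient to centre Drinfeld's upper half-plane at a CM point. Let
$K_\infty^1$ be the compact group of elements of norm one in
$K\otimes_k k_\infty$, and put
\[
\Omega=\mathbb{P}^1(\Cinf)\smallsetminus K_\infty^1.
\]
For $w\in\Omega$ and a lattice $\Lambda\subset K$, set
$\Lambda_w=\{x+w\bar x: x\in\Lambda\}$, with the evident meaning at $w=\infty$.
The group $\SL(k)$ of $k$-linear automorphisms of $K$ of determinant one acts on
$w$ by M\"obius transformations. Its subgroup $K^1$ acts by rotations. The cusps
are the points of $K^1$, and $\Omega$ contains the disc $|w|<1$. A function or
differential on $\Omega$ is \emph{modular} if it comes from an algebraic one on
a quotient by a congruence subgroup. We write $[\gamma]$ for the map
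$w\mapsto\gamma w$.

For a fractional ideal $\fa$ of $\OO$, define
\[
\iota_\fa:\Omega\to Y(\Cinf),\quad
w\mapsto\big((\fa^{-1})_w,(\fa^{-1}\cN^{-1})_w\big),
\]
and
\[
\eta_\fa=\iota_\fa^*\pi^*\omega=\sum_{j\ge1}b_j(\fa)\,w^{j-1}dw.
\]
The differential $\eta_\fa$ is modular and non-zero. Since $\OO^*=\FF_q^*$, the
map $\iota_\fa$ is a local isomorphism at $0$. From
$(\beta^{-1}\Lambda)_w=\beta^{-1}\Lambda_{\lambda_\beta w}$ and (\ref{hecke}) we
obtain
\begin{equation}\label{equivariance}
\iota_{\beta\fa}=\iota_\fa\circ[\lambda_\beta],\qquad
b_j(\beta\fa)=\lambda_\beta^j\,b_j(\fa),\qquad
\eta_{\fb\fa}=\eta_\fa,
\end{equation}
for $\beta\in K^*$ and ideals $\fb$ of $A$.

\begin{lemma}\label{moments}
There is a constant $b\in\Cinf^*$ with the following property. For each $\fa$
there is a sequence of finitely supported functions
$\mu_\nu:K_\infty^1\to\FF_p$ such that, for all $j\ge1$,
\[
b_j(\fa)=b\lim_{\nu\to\infty}\sum_t\mu_\nu(t)\,t^{-j}.
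\]
\end{lemma}

{\bf Proof.} The map $\pi\circ\iota_\fa$ lifts through the Tate uniformization
of $E$ to an invertible holomorphic function $u$ on $\Omega$ \cite[\S9]{GR}.
Thus $\eta_\fa$ is a fixed multiple of $du/u$. By van der Put's description of
such functions \cite[\S2.7]{FvdP}, $u$ is, up to a constant, a limit of finite
products $\prod_t(w-t)^{n_t}$ with $t\in K_\infty^1$. The convergence is uniform
on affinoids. Take logarithmic derivatives and expand at $0$. \Endproof

\section{Independence of modular differentials}\label{SectIndep}

Fix a prime $\fl$ of $A$, and a compact open subgroup $U^\fl$ of $\SL$ of the
finite adeles away from $\fl$. Put $G=\SL(k_\fl)$ and
$\Delta=\SL(k)\cap(G\times U^\fl)$. By strong approximation, $\Delta$ is dense
in $G$, and it is also dense in $\SL(k_\infty)$.

Let $\cF$ be the field of functions which are modular for $\Delta\cap V$ for
some compact open subgroup $V\subset G$. The action of $\Delta$ on $\cF$ extends
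to an action of $G$ with open stabilizers. For compact open $U\subset G$, the
extension $\cF/\cF^U$ is Galois, with group $U$ modulo a subgroup of
$\{\pm1\}$.

\begin{lemma}\label{invariant}
A $G$-invariant element of $\cF$ is constant, and a $G$-invariant differential
of $\cF$ is zero.
\end{lemma}

{\bf Proof.} By continuity, either object is invariant under $\SL(k_\infty)$. In
the usual coordinate $z$ on $\Cinf\smallsetminus k_\infty$, invariance under
small translations makes it a constant, or a constant multiple of $dz$. The
latter is invariant under $z\mapsto t^2z$ only if it is zero. \Endproof

\begin{proposition}\label{ihara}
The differentials $\eta_\fD$, where $\fD$ runs over the products of distinct
ramified primes of $\OO$, are linearly independent over $\Cinf$.
\end{proposition}

{\bf Proof.} We prove this for the family $\eta_{\fa\fD}$, where $\fa$ is any
ideal and $\fD$ is supported in a given set of ramified primes. We use induction
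on that set. If it is empty, the claim is that $\eta_\fa\ne0$.

Otherwise choose $\fQ$ in the set, lying above $\fl$. Write a linear relation as
$\theta+\theta'=0$, where $\theta'$ collects the terms with $\fQ\mid\fD$. For
small $U^\fl$, both $\theta$ and $\theta'$ are differentials of $\cF$. They are
fixed by the stabilizers in $G$ of the completions of $\fa^{-1}$ and
$(\fa\fQ)^{-1}$, respectively. These lattices are adjacent in the Bruhat--Tits
tree, so their stabilizers generate $G$. Lemma \ref{invariant} gives
$\theta=\theta'=0$, and the induction hypothesis applies to both. \Endproof

\begin{proposition}\label{independence}
Let $\gamma_1,\dots,\gamma_r\in\Cinf^*$ have absolute value $1$ and be distinct
modulo $K^1$. If $\theta_1,\dots,\theta_r$ are modular differentials and
$\sum_i[\gamma_i]^*\theta_i=0$ near $w=0$, then every $\theta_i$ is zero.
\end{proposition}

{\bf Proof.} Choose $\fl$ split in $K$, and choose $U^\fl$ so small that the
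$\theta_i$ are differentials of $\cF$. There is an element
$\alpha\in K^1\cap\Delta$ whose eigenvalues are not units at $\fl$. Indeed, we
may take a power of $\lambda_\beta$, where $\beta$ generates a power of a prime
above $\fl$. In a basis diagonalizing $\alpha$, let $U^+,U^-\subset G$ be the
upper and lower unipotent subgroups. They generate $G$. For any open subgroup
$V$, each of $U^\pm$ is an increasing union of subgroups of the conjugates
$\alpha^sV\alpha^{-s}$, $s\in\ZZ$.

Embed $\cF$ in $\Cinf((w))$ by the maps $e_i=[\gamma_i]^*$, and let $\cF_i$ be
the images. Rotation by $\alpha$ commutes with every $e_i$. Fix a compact open
$U\subset G$, and put $\Gamma=\Delta\cap U$.

\emph{Step 1: the fields $\cF_i$ are algebraically independent over $\Cinf$.}
Recall that over an algebraically closed field this is equivalent to linear
disjointness. Suppose that the assertion fails, and pass to a minimal dependent
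subfamily, again indexed by $1,\dots,r$.

First let $r=2$, and put $\gamma=\gamma_2/\gamma_1$. Let
$\iota:\Omega\to\Gamma\backslash\Omega$ be the quotient map. The points
$(\iota(w),\iota(\gamma w))$ with $w$ near $0$ lie on an irreducible algebraic
curve. The same then holds throughout $\Omega\cap\gamma^{-1}\Omega$, which is
connected, being the complement of a compact set. The fibres of this curve over
the first factor have at most $D$ points, say.

Given $g_0,\dots,g_D\in\Gamma$, two of the points $\iota(\gamma g_iw)$ therefore
coincide, for each of uncountably many $w$. As $\Gamma$ is countable, there is an
identity $\gamma g_i=g\gamma g_{i'}$ of M\"obius transformations, with
$i\neq i'$ and $g\in\Gamma$. Thus $\Gamma\cap\gamma^{-1}\Gamma\gamma$ has index
at most $D$ in $\Gamma$, where we work in $\mathrm{PGL}_2$. It contains a
non-trivial unipotent element fixing the cusp $1$. So $\Gamma$ contains a
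non-trivial unipotent element fixing $\gamma$. Hence $\gamma$ is a cusp, which
means that $\gamma\in K^1$. This contradicts the hypothesis.

Now let $r\ge3$. Let $B$ be the compositum of the fields $e_i(\cF^U)$. Then
$\cF_1\cdots\cF_r$ is Galois over $B$, and its group $\mathcal{D}$ lies in $U^r$
modulo signs. Any two of the $\cF_i$ are linearly disjoint and $B$ is finitely
generated, so $\mathcal{D}$ has open image in every product of two factors.

For $T\subset\{2,\dots,r\}$, let $V_T$ be the closed subgroup of $U$ formed by
the first components of those elements of $\mathcal{D}$ which are trivial at the
indices in $T$. Then $V_{\{i\}}$ is open, and $[V_T,V_{T'}]\subset V_{T\cup T'}$.
Commutators of diagonal and unipotent elements show that the commutators of two
open subgroups of $G$ generate an open subgroup. Hence $V=V_{\{2,\dots,r\}}$ is
open.

Take a non-constant $f\in\cF$. By minimality, $e_1(f)$ is algebraic over
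$\cF_2\cdots\cF_r$, of degree $D$, say. Rotating by $\alpha^s$ shows that
$e_1(\alpha^sf)$ has the same degree. So the $V$-orbit of $\alpha^sf$ has at most
$D$ elements, for every $s$. Therefore $f$ has finite orbits under $U^+$ and
$U^-$.

The stabilizer of $f$ thus meets $U^+\cong k_\fl$ in an unbounded subgroup. As
the stabilizer is open, this subgroup is stable under multiplication by $t^2-1$
for all $t$ near $1$. It is therefore all of $U^+$. The same holds for $U^-$, so
$f$ is $G$-invariant. This contradicts Lemma \ref{invariant}.

\emph{Step 2.} By Step 1, the compositum $\cL=\cF_1\cdots\cF_r$ is the fraction
field of $\cF^{\otimes r}$. The group $G^r$ acts on it, and rotation by $\alpha$
is the action of $(\alpha,\dots,\alpha)$. Let $t$ be a separating element of
$\cF^U$, and put $t_i=e_i(t)$. The $dt_i$ form a basis of
$\Omega^1_{\cL/\Cinf}$. It suffices to show that the natural map
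\[
\Omega^1_{\cL/\Cinf}\longrightarrow\Cinf((w))\,dw
\]
is injective.

Suppose not, and take a non-zero element $\Theta=\sum g_i\,dt_i$ of the kernel
with minimal support. No $dt_i$ lies in the kernel, so we may assume that
$g_1\ne0$ and $g_2=1$. By minimality, $\alpha^s\Theta=c_s\Theta$ for some
$c_s\in\cL^*$. Comparing the coefficients of $dt_2$ shows that $c_s\in\cF_2$.

Now let $G$ act on the first factor alone. It fixes $c_s$, and some open subgroup
$V$ fixes $\Theta_1=g_1dt_1$. The identity $\alpha^s\Theta_1=c_s\Theta_1$ shows
that $\alpha^sV\alpha^{-s}$ also fixes $\Theta_1$, for every $s$. So $\Theta_1$
is $G$-invariant.

Write $g_1$ as a quotient of two elements of $\cF\otimes R$, where $R$ is a
finitely generated $\Cinf$-subalgebra of $\cF_2\cdots\cF_r$. Specialize at a
$\Cinf$-point of $R$ where neither element vanishes. We obtain a non-zero
$G$-invariant differential of $\cF$, contradicting Lemma \ref{invariant}.
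\Endproof

\section{Taylor coefficients at CM points}\label{SectTaylor}

The point $x_0=\iota_\OO(0)$ lies in $Y(H)$. Choose a local parameter $z$ at
$x_0$, defined over $H$, and let $\Phi$ be the Drinfeld module with lattice
$\OO$. Let $\fa\subset\OO$ be prime to $\fn$. The \'etale subgroup $\Phi[\fa]$
lifts uniquely to every deformation of $\Phi$. Dividing by this lift defines a
formal branch $h_\fa$ of a Hecke correspondence. It is defined over $H$, and
$h_\fa\circ\iota_\OO=\iota_\fa$. Write
\[
h_\fa^*\pi^*\omega=F_\fa(z)\,dz,\qquad F_\fa\in H[[z]].
\]
For $\fa=\beta\OO$ the branch is a series
$h_\beta(z)=\lambda_\beta z+\cdots\in H[[z]]$. All these series are algebraic
over $H(z)$.

Near $w=0$ we have $z\circ\iota_\OO=Z(\kappa w)$, where $\kappa\in\Cinf^*$ and
$Z(W)=W+z_2W^2+\cdots$. By (\ref{equivariance}),
\begin{equation}\label{linearize}
Z(\lambda_\beta W)=h_\beta(Z(W)).
\end{equation}
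If $\lambda_\beta$ is not a root of unity, this equation determines $Z$
recursively. Hence $Z\in H[[W]]$, and
\begin{equation}\label{coefficients}
F_\fa(Z(W))\,dZ(W)=\sum_{j\ge1}c_j(\fa)\,W^{j-1}dW,
\qquad c_j(\fa)=\kappa^{-j}b_j(\fa)\in H.
\end{equation}
For a Hecke character $\xi$ of weight $j\ge1$, the product
$\xi(\fa)^{-1}c_j(\fa)$ depends only on the class of $\fa$ in
$\Pic(\OO)/\Pic(A)$. We set
\[
L(\xi)=\sum_{i=1}^h\xi(\fa_i)^{-1}c_j(\fa_i).
\]
All the $L(\xi)$ lie in one finite extension $H'$ of $H$.

The coarse moduli scheme $Y$ has a smooth model over $A[1/\fn]$, to which $\pi$
extends away from $S$. We enlarge $S$ so that the following holds at each place
$v$ of $H$ not above $S$. The differential $\omega$ is a generator at $v$, the
reduction of $x_0$ has only scalar automorphisms, and $z$ is a parameter along
the section $x_0$. Then $z$ is a coordinate on the deformation space of the
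reduction of $x_0$. If $\fa$ is prime to the place of $k$ below $v$, then
$\Phi[\fa]$ is \'etale at $v$. In that case $h_\fa$ and $F_\fa$ are
$v$-integral.

\begin{lemma}\label{denominators}
Let $v$ be a valuation. Suppose that $h_\beta$ and $F_\fa$ are $v$-integral, and
that $\lambda=\lambda_\beta$ is a $v$-unit but not a root of unity. Put
$D_j=\prod_{i=1}^{j-1}(\lambda^i-1)$. Then $D_jz_j$ and $D_jc_j(\fa)$ are
$v$-integral.
\end{lemma}

{\bf Proof.} Gaussian multinomial coefficients are polynomials with integer
coefficients. So $D_{j_1}\cdots D_{j_r}$ divides $D_j$ in $\ZZ[\lambda]$
whenever $\sum(j_s-1)\le j-1$.

By (\ref{linearize}), $(\lambda^j-\lambda)z_j$ is an integral combination of
products $z_{j_1}\cdots z_{j_r}$ with $r\ge2$ and $\sum j_s=j$. By induction,
$D_{j-1}$ clears the denominators of these products. This proves the claim for
$z_j$. By (\ref{coefficients}), $c_j(\fa)$ is an integral combination of such
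products with $r\ge1$ and $\sum j_s=j$, which proves the second claim.
\Endproof

\begin{proposition}\label{height}
If $\xi$ has weight $j\ge1$, then the polar divisor of $L(\xi)\in H'$ has degree
$O(j\log^2(2j))$. If $v$ lies above a prime $\fl\notin S$, then $z_j$ and
$c_j(\fa)$ are $v$-integral for $j\le N_\fl$ and all $\fa\subset\OO$ prime to
$\fl\fn$.
\end{proposition}

{\bf Proof.} Let $v$ be a place of $H$ above $\fl\notin S$. Choose $\beta\in\OO$
prime to $\fl\fn$ such that $\lambda=\lambda_\beta$ has order $N_\fl$ modulo
$v$, and $v(\lambda^{N_\fl}-1)=1$. This is possible because $\fl$ is unramified
in $H$, and every local unit of norm one is of the form $u/\bar u$ with $u$ a
local unit. Then $v(\lambda^i-1)$ is zero unless $i=N_\fl t$, in which case it is
the $p$-part of $t$. So $v(D_j)=0$ for $j\le N_\fl$, which gives the second
assertion. In general,
\[
v(D_j)\le\frac{j}{N_\fl}\,(1+\log_pj).
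\]
Since $\sum_{N_\fl<j}\deg\fl/N_\fl\ll\log(2j)$, the poles of $c_j(\fa_i)$ away
from $S$ have total degree $O(j\log^2(2j))$.

For the places above $S$, fix one $\beta\in\OO$, prime to the finite primes of
$S$, with $\lambda_\beta$ not a root of unity. Then $\lambda_\beta$ is a unit at
all these places, including $\infty$. The same calculation gives
$v(D_j)\ll j\log(2j)$. The algebraic series $h_\beta$ and $F_{\fa_i}$ have
positive $v$-adic radius of convergence. So Lemma \ref{denominators} applies
after rescaling $z$ and $\omega$ by constants. This changes $v(c_j(\fa_i))$ by
$O(j)$.

Finally, if $\xi=\psi\xi_1^j$, then the polar divisor of $\xi(\fa_i)^{-1}$ has
degree $O(j)$. \Endproof

\begin{proposition}\label{nonvanishing}
There are an integer $M$ prime to $p$, which annihilates $\Psi$, and an integer
$a\ge0$, with the following property. For every $\psi\in\Psi$ and every integer
$j_0$, there is an integer $j_1$ such that
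\[
L(\psi\xi_1^j)\ne0\quad\text{for all $j\ge1$ with }\
j\equiv j_0\bmod M,\quad j\equiv j_1\bmod p^a.
\]
\end{proposition}

{\bf Proof.} Put $\gamma_i=\xi_1(\fa_i)^{-1}$ and
\[
\Lambda(\psi,j)=\kappa^jL(\psi\xi_1^j)
=\sum_i\psi(\fa_i)^{-1}\gamma_i^{\,j}\,b_j(\fa_i).
\]
Choose $M$ prime to $p$ and annihilating $\Psi$, and $\varrho<1$, such that
$|(\gamma_i/t)^M-1|\le\varrho$ for all $i$ and all $t\in K^1_\infty$. By Lemma
\ref{moments},
\[
|\Lambda(\psi,j)-\Lambda(\psi,j')|\le|b|\,\varrho^{p^a}
\qquad\text{if } j\equiv j'\bmod Mp^a.
\]
There are finitely many pairs $(\psi,\,j_0\bmod M)$. It therefore suffices to
find, for each pair, a single $j\equiv j_0\bmod M$ with $\Lambda(\psi,j)\neq0$.

If there is none, then
\[
\sum_{i=1}^h\ \sum_{\zeta^M=1}\psi(\fa_i)^{-1}\zeta^{-j_0}\,
[\zeta\gamma_i]^*\eta_{\fa_i}=0.
\]
Group the terms by the class of $\zeta\gamma_i$ modulo $K^1$. By
(\ref{equivariance}), each group is the pull-back of a modular differential
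under a single rotation. By Proposition \ref{independence}, each group sums to
zero.

Consider the group with $\zeta\gamma_i\in K^1$. It contains the term
$(i,\zeta)=(1,1)$. For any term in it, write $\zeta\gamma_i=\lambda_\beta$ and
$\fa=\beta\fa_i$. Then $[\zeta\gamma_i]^*\eta_{\fa_i}=\eta_\fa$ and
$\xi_1(\fa)=\zeta$. If $\fa^e=\beta'\OO$ with $e\ge1$, then
$\lambda_{\beta'}=\zeta^e$ is a unit, so $\bar\fa=\fa$. Thus $\fa$ is an ideal of
$A$ times a product $\fD$ of distinct ramified primes, and $\eta_\fa=\eta_\fD$.

The class of $\fD$ determines $i$, and $\zeta=\xi_1(\fD)$. So different terms
give different ideals $\fD$. We have found a non-trivial linear relation among
the $\eta_\fD$, contradicting Proposition \ref{ihara}. \Endproof

\section{Reduction modulo $\fp$}\label{SectReduction}

Fix $\fp\notin S$ and a place $\fP$ of $\bar k$ above it. We first show that the
Taylor coefficients modulo $\fP$ can be read off from the conjugates of $y_1$.

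\begin{proposition}\label{derivative}
For $1\le j<N$ there is a homomorphism $\delta_j:E(K[\fp])\to\FF$ such that
\[
\delta_j(\sigma_\fa y_1)=c_j(\fa)\bmod\fP
\]
for every ideal $\fa\subset\OO$ prime to $\fp\fn$.
\end{proposition}

{\bf Proof.} Let $R$ be the completed ring of integers of the maximal unramified
extension of $k_\fp$. Let $R'$ be the ring of integers of the field obtained by
adjoining $K[\fp]$ at $\fP$. Then $R'/R$ is totally ramified of degree $N\ge2$.
Write $\mathfrak{m}$ for the maximal ideal of $R'$. The image of $R$ in
$R'/\mathfrak{m}^2=\FF[\epsilon]$ is $\FF$. We call an object over
$\FF[\epsilon]$ \emph{constant} if it comes from $\FF$.

Let $\Phi'$, $\Phi_1$ and $\Phi$ be the Drinfeld modules with lattices
$\fp\OO\subset\OO_1\subset\OO$. The inclusions give isogenies
\[
\Phi'\stackrel{\rho'}{\longrightarrow}\Phi_1
\stackrel{\rho}{\longrightarrow}\Phi
\]
of degree $|\fp|$, compatible with the level structures. The modules $\Phi'$ and
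$\Phi$ have rank one over $\OO$, and have models with good reduction over $R$
\cite{Hayes}. The kernel $C$ of $\rho'$ is a line in $\Phi'[\fp]$ which is not
stable under $\OO$. It is defined over $R'$, and we normalize $\Phi_1$ by taking
$\rho'(X)=\prod_{c\in C}(X-c)$. We make two claims.

\emph{(a) The reduction of $\rho$ is the $|\fp|$-power Frobenius, up to
isomorphism.} If $\fp$ is inert, then $\Phi'$ has supersingular reduction and
$\rho\rho'$ reduces to a purely inseparable isogeny. If $\fp$ splits, then the
connected and \'etale parts of $\Phi'[\fp]$ are the two $\OO$-stable lines. As
$C$ is neither of them, $\rho'$ has separable reduction. But the reduction of
$\rho\rho'$ has inseparable degree $|\fp|$. This proves (a).

\emph{(b) $\Phi_1\bmod\mathfrak{m}^2$ is not isomorphic to a constant module.} A
homomorphism $f_0+\epsilon f_1$ between constant Drinfeld modules is constant.
Indeed, $\epsilon f_1$ is then also a homomorphism, and $\epsilon^q=0$, so a
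comparison of degrees gives $f_1=0$. As $\rho'$ is monic, it is enough to show
that $\rho'$ is not constant modulo $\mathfrak{m}^2$.

Normalize valuations so that $\fp$ has valuation $1$. If $\fp$ is inert, then by
Lubin--Tate theory the non-zero points of $\Phi'[\fp]$ have valuation
$1/(|\fp|^2-1)$. The linear coefficient of $\rho'$ then has valuation
$1/(|\fp|+1)=1/N$. It is a uniformizer of $R'$, and so is not constant.

If $\fp$ splits, write a non-zero point of $C$ as $c=c'+c''$. Here $c'\in R$
belongs to the \'etale part, and $c''$ is a non-zero point of the connected
part. The valuation of $c''$ is $1/(|\fp|-1)=1/N$. Thus $c$ is a simple root of
$\rho'$ modulo $\mathfrak{m}$, and is not constant modulo $\mathfrak{m}^2$. So
$\rho'$ is not constant either. This proves (b).

Now let $s\in\Gal(k^{\rm sep}/k)$ be a Frobenius element at $\fP$. By (a), $\rho$
identifies the reduction of $sx_1$ with that of $x_0$. So $sx_1$ is a
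deformation of the latter, with a coordinate $\varpi=z(sx_1)\in\mathfrak{m}$. By
(b), $\varpi$ is a uniformizer of $R'$.

The theory of complex multiplication \cite{Hayes} gives $\sigma_\fa x_1$ by
dividing $\Phi_1$ by $\Phi_1[\fa\cap\OO_1]$. The isogeny $\rho$ maps this
subgroup isomorphically onto $\Phi[\fa]$. By (a), its image under $s$ is
therefore the unique lift to $s\Phi_1$ of the reduction of $\Phi[\fa]$. Hence
$s(\sigma_\fa x_1)=h_\fa(\varpi)$. As $\pi$ is defined over $k$, we get
\begin{equation}\label{conjugates}
s(\sigma_\fa y_1)=\pi(h_\fa(\varpi)).
\end{equation}

Put $Q=R'/\fp R'=\FF[\varpi]/(\varpi^N)$. A point $y\in E(K[\fp])$ gives, by
reducing $sy$, a $Q$-point of the elliptic curve $E\bmod\fP$ over $\FF$. Pulling
back $\omega$ along this point defines a map
\[
\delta:E(K[\fp])\longrightarrow\Omega^1_{Q/\FF}
=\big(\FF[\varpi]/(\varpi^{N-1})\big)\,d\varpi.
\]
It is additive because $\omega$ is invariant. By Proposition \ref{height}, the
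series $Z$ is $\fP$-integral up to degree $N$. So there is a unique generator $W$
of the maximal ideal of $Q$ with $\varpi=Z(W)$, where $Z$ is truncated in that
degree. By (\ref{conjugates}) and (\ref{coefficients}),
\[
\delta(\sigma_\fa y_1)=\sum_{j=1}^{N-1}(c_j(\fa)\bmod\fP)\,W^{j-1}dW.
\]
We let $\delta_j$ be the coefficient of $W^{j-1}dW$ in $\delta$. \Endproof

Let $\mathcal{W}$ be the ring of Witt vectors of $\FF$. Fix an algebraic closure
of $\mathcal{W}[1/p]$, and identify its roots of unity with those of
$\mathbb{C}$. A character $\chi$ of $G_n$ then has a reduction
$\tilde\chi:G_1\to\FF^*$. Note that the vanishing of $y_\chi$ depends only on
the Galois conjugacy class of $\chi$.

\begin{proposition}\label{criterion}
Let $\xi$ be a Hecke character of weight $j$, with $1\le j<N$, and suppose that
$L(\xi)\not\equiv0\bmod\fP$. Then $y_\chi\ne0$ for every $n\ge1$ and every
anticyclotomic character $\chi$ of $G_n$ with $\tilde\chi=\tilde\xi$.
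\end{proposition}

{\bf Proof.} Let $G'$ be the prime-to-$p$ part of $G_n$, which is the same for
all $n\ge1$. Let $e\in\mathcal{W}[G']$ be the idempotent belonging to
$\chi|_{G'}$. Put
\[
\mathcal{M}_n=e\,(E(K[\fp^n])\otimes\mathcal{W}),\qquad v_n=ey_n.
\]
Since $1\le j<N$, the character $\chi|_{G'}$ is non-trivial on inertia. So $e$
kills all points unramified at $\fp$. In particular it kills $E(H)$ and the
$p$-power torsion. Thus $\mathcal{M}_n$ is torsion-free, and $v_n$ is fixed by
$\Pic(A)$, by (\ref{hecke}). Let $\Gamma_n$ be the $p$-part of $G_n/\Pic(A)$. It
acts on the $\Pic(A)$-invariants of $\mathcal{M}_n$. Write $\nu_n$ for the sum
of its elements.

Extend $\delta_j$ to a $\mathcal{W}$-linear map. By Proposition
\ref{derivative},
\[
\delta_j(\nu_1v_1)=\frac{|G'\cap\Pic(A)|}{|G'|}\;N\,L(\xi)\bmod\fP.
\]
This is non-zero, so $\nu_1v_1\notin p\mathcal{M}_1$. Moreover, $\mathcal{M}_1$
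is the module of invariants of $\Gal(K[\fp^n]/K[\fp])$ in the torsion-free module
$\mathcal{M}_n$. Hence $\nu_1v_1\notin p\mathcal{M}_n$.

The sublattices of index $\fp$ in $\OO_n$ are $\fp\OO_{n-1}$ and the $|\fp|$
lattices giving the conjugates of $x_{n+1}$ over $K[\fp^n]$. So (\ref{hecke})
yields
\[
\mathrm{Tr}_{K[\fp^{n+1}]/K[\fp^n]}\,v_{n+1}=a_\fp v_n-v_{n-1}
\qquad(n\ge1),\qquad v_0=0.
\]
It follows that $\mathrm{Tr}_{K[\fp^n]/K[\fp]}\,v_n=t_nv_1$, where $t_1=1$,
$t_2=a_\fp$ and $t_{n+1}=a_\fp t_n-|\fp|t_{n-1}$ for $n\ge2$. As $E$ is ordinary
at $\fp$, the integer $t_n\equiv a_\fp^{n-1}\bmod p$ is prime to $p$. Therefore
\[
\nu_nv_n=t_n\nu_1v_1\notin p\mathcal{M}_n.
\]

Every non-zero ideal of $\FF[\Gamma_n]$ contains $\nu_n$. So the map
$\mathcal{W}[\Gamma_n]\to\mathcal{M}_n$, $g\mapsto gv_n$, is injective modulo
$p$, and hence injective. Thus $v_n$ has a non-zero component at every character
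of $\Gamma_n$. One of these components is a non-zero multiple of $y_\chi$.
\Endproof

{\bf Remark.} We have shown more than was stated. On this component, the Heegner
point generates a free $\mathcal{W}[\Gamma_n]$-module which is saturated in the
Mordell--Weil group, for every $n$.

\section{Divisors of $q^d\pm1$}\label{SectDivisors}

The numbers $q^d\pm1$ have few small prime factors, for the following reason.
Sort the prime factors $\ell$ of $q^{2d}-1$ by the order $e$ of $q$ modulo
$\ell$. Then $e\mid2d$, and at most $e\log_2q$ primes have a given $e$. All of
them are congruent to $1$ modulo $e$.

\begin{lemma}\label{smallprime}
Fix $\delta>0$ and a reduced residue class to a fixed modulus. For large $d$,
this class contains a prime $\ell\le d^\delta$ which does not divide $q^{2d}-1$.
\end{lemma}

{\bf Proof.} Put $X=d^\delta$. The number of primes $\ell\le X$ dividing
$q^{2d}-1$ is at most
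\[
\sum_{e\mid2d}\min(e\log_2q,\,X/e)\ll X^{1/2}\tau(2d)\ll X^{3/4},
\]
where $\tau$ is the divisor function. The residue class contains
$\gg X/\log X$ primes up to $X$. \Endproof

\begin{lemma}\label{tail}
Fix $0<\eta<1/2$. For $N=q^d\pm1$, large $d$ and all $X\ge1$,
\[
\sum_{m\mid N,\ m\ge X}\frac1m\ \le\
\exp\Big(-\frac{\log X}{(\log d)^\eta}+O\big((\log d)^{2\eta}\big)\Big).
\]
\end{lemma}

{\bf Proof.} Put $\vartheta=(\log d)^{-\eta}$. The sum is at most
\[
X^{-\vartheta}\prod_{\ell\mid N}(1-\ell^{\vartheta-1})^{-1}.
\]
The logarithm of the product is
\[
\ll\sum_{\ell\mid N}\ell^{\vartheta-1}
\le\sum_{e\mid2d}\ \sum_{i\le e\log_2q}(ie)^{\vartheta-1}
\ll\vartheta^{-1}\prod_{r\mid2d}(1-r^{2\vartheta-1})^{-1},
\]
where $r$ runs over primes. The primes $r\le\log d$ satisfy $r^{2\vartheta}\ll1$,
so they contribute $(\log\log d)^{O(1)}$ to the last product. There are
$O(\log d)$ other prime factors of $2d$, and together they contribute $O(1)$.
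\Endproof

\section{Proof of the theorems}\label{SectProof}

Both theorems follow from one estimate.

\begin{proposition}\label{count}
Fix $0<\delta<1/2$. Let $d$ be large, let $N=q^d\pm1$, and let $m\ge d$ be a
divisor of $N$. Consider the primes $\fp$ of degree $d$ with $N_\fp=N$ such that
$y_\chi=0$ for some $n\ge1$ and some anticyclotomic character $\chi$ of $G_n$
with $m(\chi)=m$. The number of these primes is
\[
O\Big(d^{\delta-1}\,\frac Nm\,\log^2\frac{dN}m\Big).
\]
\end{proposition}

{\bf Proof.} Put $j_0=N/m$, which is prime to $p$. Let $M$ and $a$ be as in
Proposition \ref{nonvanishing}. For each $\psi\in\Psi$, let $j_1$ be the integer
which that proposition attaches to $(\psi,j_0)$. We claim that there is a
positive integer $u=u_\psi\ll d^\delta$, prime to $NM$, with
\[
u\equiv1\bmod M,\qquad uj_0\equiv j_1\bmod p^a.
\]
Indeed, these congruences define a class modulo $Mp^a$. Write its least positive
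representative as $p^bu'$ with $p\nmid u'$. By Lemma \ref{smallprime}, we may
take $u=p^b\ell$, where $\ell\equiv u'\bmod Mp^a$ is a prime not dividing $N$.
Only finitely many residue classes occur here, so the bound on $u$ is uniform.

The character $\xi_\psi=\psi\xi_1^{uj_0}$ has weight
$j=uj_0\ll d^\delta N/m$. As $m\ge d$, we have $j<N$. By Proposition
\ref{nonvanishing}, $L(\xi_\psi)\ne0$. Note that the characters $\xi_\psi$ have
been chosen without reference to any prime.

Now let $\fp$ be one of the primes to be counted, with character $\chi$. Since
$d$ is large, $\fp\notin S$. Choose $\fP$ above $\fp$. The character
$\tilde\chi$ has order $m$ on the cyclic group $I_1$. After replacing $\chi$ by
a Galois conjugate, we may assume that $\tilde\chi$ agrees with
$\tilde\xi_1^{\,j_0}$ on $I_1$. By \S\ref{SectTower}, it is then the reduction
of $\psi\xi_1^{j_0}$ for some $\psi\in\Psi$.

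The order of $\tilde\chi$ divides $NM$. So $\tilde\chi^{\,u}$, with $u=u_\psi$,
is the reduction of another Galois conjugate of $\chi$. Since $\psi^u=\psi$, it
is also the reduction of $\xi_\psi$. As $y_\chi=0$, Proposition \ref{criterion}
shows that $L(\xi_\psi)\equiv0\bmod\fP$.

Thus each prime to be counted lies below a zero of one of the $|\Psi|$ non-zero
functions $L(\xi_\psi)\in H'$. By Proposition \ref{height}, the divisor of zeros
of each of them has degree $O(j\log^2(2j))$. It therefore lies above
$O(j\log^2(2j)/d)$ primes of degree $d$. \Endproof

{\bf Proof of Theorem \ref{Main}.} Put $X=\exp((\log d)^{1+\varepsilon})$. There
are $\gg q^d/d$ primes of degree $d$. We sum Proposition \ref{count} over the
two values of $N$ and over the divisors $m\ge X$. The proportion of exceptional
primes is
\[
\ll d^3\sum_{N=q^d\pm1}\ \sum_{m\mid N,\ m\ge X}\frac1m.
\]
By Lemma \ref{tail} with $\eta=\min(\varepsilon/2,1/4)$, this is $O(d^{-B})$ for
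every $B$. \Endproof

{\bf Proof of Theorem \ref{Every}.} If $N/m\le d^{1-\varepsilon}$, then the bound
of Proposition \ref{count} is $O(d^{\delta-\varepsilon}\log^2d)$. With
$\delta=\varepsilon/2$, this is less than $1$ for large $d$, so there are no
exceptional primes of degree $d$.

For $t\mid N$, the proportion of anticyclotomic characters of $G_n$ with
$N/m(\chi)=t$ is $\varphi(N/t)/N\le1/t$. By Lemma \ref{tail} with $\eta=1/4$, the
sum of these proportions over $t>d^{1-\varepsilon}$ tends to zero. \Endproof

{\bf Proof of Corollary \ref{BSD}.} C.~Qiu's Gross--Zagier formula \cite{Qiu}
expresses the N\'eron--Tate pairing of $y_\chi$ with $y_{\chi^{-1}}$ as a
multiple of $L'(E/K,\chi,1)$. His points are normalized using the Hodge class.
This changes ours only by points of $E(H)\otimes\mathbb{Q}$, which do not
contribute when $m(\chi)>1$. So $y_\chi\ne0$ implies $L'(E/K,\chi,1)\ne0$.
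Tate's inequality \cite{Tate} bounds the algebraic rank by the analytic rank, and
gives
\[
1\le\dim\,(E(K[\fp^n])\otimes\mathbb{C})^\chi
\le\mathrm{ord}_{s=1}L(E/K,\chi,s)\le1.
\]
The same holds for the conjugates of $\chi$. So the algebraic and analytic ranks
of $E\otimes\ZZ[\chi]$ agree. By the theorem of Kato and Trihan \cite{KT}, this
implies the full Birch and Swinnerton-Dyer conjecture for that variety.

For the last assertion, apply Theorem \ref{Main} with $\varepsilon/2$, and put
$X=\exp((\log d)^{1+\varepsilon/2})$. For a non-exceptional prime $\fp$, every
character of $\Gal(K_\fp/K)$ of tame order at least $X$ contributes exactly $1$
to the rank. There are at most $hX^2$ other characters. For each of them,
$L(E/K,\chi,s)$ is a polynomial of degree $O(d)$ in $q^{-s}$, so it contributes
$O(d)$ to the rank. The total error is $O(dX^2)$, which is within the stated
bound. \Endproof

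\end{document}
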